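\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\oqmn}{\mathcal{O}_q(M_n)}
\newcommand{\oqgln}{\mathcal{O}_q(GL_n)}
\newcommand{\oqsln}{\mathcal{O}_q(SL_n)}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short computation of the first Hochschild cohomology group of
quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Launois and Lenagan proved that, when $q$ is not a root of unity, the first
Hochschild cohomology group of $n\times n$ quantum matrices is free of rank
$2n-1$ over the centre. We give an elementary proof by induction on leading
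terms. It uses only the PBW basis and the centrality of the quantum
determinant, and it is valid in every characteristic.
\end{abstract}

\noindent
{\em 2020 Mathematics subject classification:} 16E40, 16T20, 16W25, 16W70, 20G42

\medskip
\noindent
{\em Key words:} Quantum matrices, derivation, Hochschild cohomology,
filtration, quantum affine space.

\section*{Introduction}

The algebra $\oqmn$ of quantum matrices is graded by rows and by columns, and
these gradings provide $2n-1$ independent derivations. Launois and Lenagan,
\cite[Theorem 2.9]{ll}, showed that their classes form a basis of
$\HH^1(\oqmn)$ over the centre, provided that $q$ is not a root of unity and
the base field has characteristic zero. The purpose of this paper is to give a
short proof of their theorem. The hypothesis on the characteristic turns out to
be unnecessary.

The case $n=2$ goes back to Alev and Chamarie, \cite{ac}; for $n=2$ and $q$
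transcendental, Towers, \cite{towers}, has found the cohomology in all degrees.
For general $n$, the proof in \cite{ll} embeds $\oqmn$ in a quantum torus by
Cauchon's deleting derivations algorithm, \cite{cauchon}, decomposes a
derivation there by a theorem of Osborn and Passman, \cite{op}, and then
carries the decomposition back through about $n^2$ localisations. We know of no
other proof. The later work on the quantum grassmannian, \cite{llgr}, takes the
theorem as an input. Launois, Lopes and Oppong, \cite{llo}, treat a large class
of quantum nilpotent algebras by intersecting localisations attached to an
initial cluster, but their hypotheses exclude quantum matrices, as they point
out in \cite{llo2}.

We replace the tower of localisations by one filtration. If the generator in
position $(i,\alpha)$ is given weight $i\alpha$, then the associated graded
algebra is a quantum affine space. After an inner derivation has been
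subtracted, the leading term of a homogeneous derivation multiplies the
generators by a single central Laurent monomial and by a matrix $\lambda$ of
scalars. It remains to show that the monomial comes from a power of the quantum
determinant and that $\lambda$ comes from the row and column gradings, for then
the leading term can be removed and induction applies. Both facts are read off
from adjacent $2\times2$ blocks
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Away from the
diagonal, it is enough to notice that the weights of $ad$ and $bc$ differ by
exactly one. A block on the diagonal generates a retract of $\oqmn$, and there
the question becomes one of divisibility in a commutative polynomial ring.

Several of the ingredients are known. Degeneration to a quantum affine space is
a standard device, see \cite{dck,bg}. Lemma~\ref{central} restates
\cite[Theorem 2.4]{llprim}, and Lemma~\ref{inner} is the familiar computation
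for quantum affine spaces and tori, see \cite{ac,op,jordan}.
Lemma~\ref{twobytwo} could be deduced from \cite{ac}; our argument views
$\mathcal{O}_q(M_2)$ as a generalised Weyl algebra in the sense of Bavula,
\cite{bavula}. All three lemmas are proved in full below. What we believe to be
new is the use of blocks to decide which leading terms occur, in
Lemmas~\ref{off} and~\ref{diag} and Proposition~\ref{key}. The last section
deduces the results for $\oqgln$ and $\oqsln$ by the method of
\cite[Section 3]{ll}.

\section{Leading terms in the algebra of quantum matrices}

This section sets up the filtration and finds the central monomials of the
associated quantum torus.

\subsection{The algebra of quantum matrices}

The following notation is fixed.
\begin{itemize}
\item $K$ is any field, $q\in K^*$ is not a root of unity, and $n\geq2$.
\item The letters $p,r$ denote positions $(i,\alpha)$ in an $n\times n$ matrix,
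$\varepsilon_p$ is the matrix unit at $p$, and $I$ is the identity matrix. For
$\gamma\in M_n(\Z)$, we write $\gamma\geq0$ if all entries are nonnegative.
\item Derivations are $K$-linear, $\ad_x(y)=[x,y]=xy-yx$, and $\HH^1$ is the
space of derivations modulo inner derivations. The centre of $A$ is $Z(A)$.
\end{itemize}

The algebra $R=\oqmn$ has generators $Y_p$, with the following relations:
whenever $i<j$ and $\alpha<\beta$, the entries of
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=
\left(\begin{smallmatrix}Y_{i,\alpha}&Y_{i,\beta}\\
Y_{j,\alpha}&Y_{j,\beta}\end{smallmatrix}\right)$ satisfy
\begin{equation}\label{rel}
\begin{gathered}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad-da=(q-q^{-1})bc.
\end{gathered}
\end{equation}
We call this submatrix a {\em block} if $j=i+1$ and $\beta=\alpha+1$, and a
{\em diagonal block} if also $i=\alpha$. When used as subscripts, $a,b,c,d$
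stand for the corresponding positions.

We assume two standard facts, see \cite[Theorems 3.5.1 and 4.6.1]{pw}. First,
the monomials $Y^\gamma=\prod_pY_p^{\gamma_p}$, with $\gamma\geq0$ and the
factors in lexicographic order, form a basis of $R$. Secondly, the quantum
determinant
\[
\Delta=\sum_{\tau\in S_n}(-q)^{l(\tau)}Y_{1,\tau(1)}\cdots Y_{n,\tau(n)}
\]
is central.

The {\em bidegree} of $\gamma\in M_n(\Z)$ is the element of $\Z^n\times\Z^n$
formed by its row sums and its column sums. Giving $Y^\gamma$ the bidegree of
$\gamma$ makes $R$ a graded algebra. As $R$ is finitely generated, each of its
derivations is a finite sum of {\em homogeneous} derivations, that is,
derivations which shift the bidegree by a fixed amount.

Call $\lambda\in M_n(K)$ {\em additive} if $\lambda_{i,\alpha}=u_i+v_\alpha$
for some $u_i,v_\alpha\in K$. For such $\lambda$, the grading gives a
derivation $D_\lambda$ with $D_\lambda(Y_p)=\lambda_pY_p$. An additive matrix
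is determined by its entries in the $2n-1$ positions
\[
(1,n),\ \dots,\ (1,2),\ (1,1),\ (2,1),\ \dots,\ (n,1),
\]
and these entries are arbitrary. Let $D_j$ be the $D_\lambda$ for which the
$j$th of them is $1$ and the others are $0$. Then $D_1,\dots,D_{2n-1}$ form a
basis of the space of all $D_\lambda$. They are the derivations so named in
\cite{ll}.

\subsection{The filtration}

The {\em weight} of $\gamma\in M_n(\Z)$ is
$w(\gamma)=\sum i\alpha\,\gamma_{i,\alpha}$, and we put $w_p=w(\varepsilon_p)$.
Let $R_m$ be the span of the $Y^\gamma$ with $w(\gamma)\leq m$. In
(\ref{rel}),
\begin{equation}\label{gap}
(w_a+w_d)-(w_b+w_c)=(j-i)(\beta-\alpha).
\end{equation}
This number is positive, and it equals $1$ for a block. Hence the extra terms
created in reordering a product of generators have smaller weight. It follows
that $(R_m)$ is an algebra filtration, and that $S=\gr R$ is the quantum affine
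space whose generators $T_p$ satisfy (\ref{rel}) with the last relation
replaced by $ad=da$. In particular, $S$ and $R$ are domains.

The quantum torus obtained from $S$ by inverting the $T_p$ has a basis of
ordered monomials $T^\gamma$, with $\gamma\in M_n(\Z)$; those with
$\gamma\geq0$ form a basis of $S$. We grade both algebras by giving $T^\gamma$
{\em degree} $\gamma$.

For $x\in R_m$, let $\gr_mx$ be its image in $R_m/R_{m-1}\subseteq S$. A
derivation $D$ of $R$ has {\em weight at most $m$} if $D(Y_p)\in R_{m+w_p}$ for
all $p$. In this case $D(R_l)\subseteq R_{l+m}$ for all $l$, so $D$ induces a
derivation $\gr_mD$ of $S$, which vanishes exactly when $D$ has weight at most
$m-1$. The {\em leading term} of a nonzero element or derivation is its image
under $\gr_m$ for the least possible $m$.

The identity is the only permutation $\tau$ that maximises $\sum i\tau(i)$, so
the leading term of $\Delta^k$ is $T^{kI}$. Thus
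\begin{equation}\label{symbols}
\gr_m(\ad_x)=\ad_{\gr_mx}\quad(x\in R_m),\qquad
\gr_{w(kI)}(\Delta^kD_\lambda):T_p\longmapsto\lambda_pT^{kI}T_p.
\end{equation}

\subsection{Central monomials and the centre of $\oqmn$}

We say that $\gamma\in M_n(\Z)$ is {\em central} if $T^\gamma$ commutes with
every $T_p$.

\begin{lemma}\label{central}
Let $\gamma$ be central. Then $\gamma_{i,\alpha}=g_{\alpha-i}$ for integers
$g_{1-n},\dots,g_{n-1}$ such that
\[
g_s+g_{s-n}=0\qquad(1\leq s\leq n-1).
\]
Consequently, a central $\gamma$ is determined by its bidegree, and if
$\gamma\geq0$ then $\gamma=kI$ for some $k\geq0$.
\end{lemma}

\begin{proof}
We have $T_pT^\gamma=q^{\varphi_p}T^\gamma T_p$, where
\[
\varphi_{i,\alpha}=\sum_{\beta>\alpha}\gamma_{i,\beta}
-\sum_{\beta<\alpha}\gamma_{i,\beta}
+\sum_{j>i}\gamma_{j,\alpha}-\sum_{j<i}\gamma_{j,\alpha}.
\]
All $\varphi_p$ vanish, since $q$ is not a root of unity. For any block,
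$\varphi_a-\varphi_b-\varphi_c+\varphi_d=2(\gamma_a-\gamma_d)$. So $\gamma$ is
constant along diagonals, say $\gamma_{i,\alpha}=g_{\alpha-i}$. Substitution
gives $\varphi_{1,\alpha}=\sum_{s=\alpha}^{n-1}(g_s+g_{s-n})$, and the
displayed equations follow.

The sum of row $i$ minus the sum of row $i+1$ is $g_{n-i}-g_{-i}=2g_{n-i}$.
Hence the row sums determine the $g_s$ with $s\neq0$, and then also $g_0$. If
$\gamma\geq0$, the equations force $g_s=0$ for all $s\neq0$.
\end{proof}

\begin{corollary}\label{centre}
If $x\in R\setminus K[\Delta]$, then $\ad_x\neq0$ and the leading term of
$\ad_x$ is an inner derivation of $S$. In particular, $Z(R)=K[\Delta]$.
\end{corollary}

\begin{proof}
The centre of $S$ is spanned by monomials, hence by the $T^{kI}$. Replace $x$
by an element of least weight in $x+K[\Delta]$. Its leading term $\bar x$ is
not a scalar multiple of any $T^{kI}$, so $\ad_{\bar x}\neq0$. Now use
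(\ref{symbols}).
\end{proof}

\section{Derivations}

We now determine the possible leading terms of a derivation of $R$. Every
derivation of $S$ is a finite sum of derivations $\partial$ each having a
single degree $\gamma\in M_n(\Z)$. For such a $\partial$ there is a matrix
$\lambda\in M_n(K)$ with
\begin{equation}\label{form}
\partial(T_p)=\lambda_pT^\gamma T_p\quad\text{for all }p.
\end{equation}
Since $\partial(T_p)$ lies in $S$,
\begin{equation}\label{support}
\lambda_p\neq0\ \Longrightarrow\ \gamma+\varepsilon_p\geq0.
\end{equation}

\begin{lemma}\label{inner}
Let $\partial$ be a nonzero derivation of $S$ whose degree $\gamma$ is not
central. Then $\gamma\geq0$ and $\partial$ is a scalar multiple of
$\ad_{T^\gamma}$.
\end{lemma}

\begin{proof}
Write $T_pT^\gamma=\chi_pT^\gamma T_p$, so that
$\ad_{T^\gamma}(T_p)=(1-\chi_p)T^\gamma T_p$. Applying $\partial$ to the
relation between $T_p$ and $T_r$ gives
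$\lambda_p(1-\chi_r)=\lambda_r(1-\chi_p)$. As some $\chi_r\neq1$, there is
$\kappa\in K^*$ with $\lambda_p=\kappa(1-\chi_p)$ for all $p$; that is,
$\partial=\kappa\,\ad_{T^\gamma}$.

Suppose that $\gamma_p<0$. For $r\neq p$ we get $\lambda_r=0$ from
(\ref{support}), and so $\chi_r=1$. Since $T^\gamma$ commutes with itself,
$1=\prod_r\chi_r^{\gamma_r}=\chi_p^{\gamma_p}$. But $\chi_p$ is a power of $q$,
so $\chi_p=1$ too. Thus $\gamma$ is central, a contradiction.
\end{proof}

This leaves the central degrees. Let $\gamma$ be central and let
$\lambda\in M_n(K)$, possibly zero. We say that a derivation $D$ of $R$ is of
{\em type} $(\gamma,\lambda)$ if it is homogeneous with the bidegree of
$\gamma$, it has weight at most $w(\gamma)$, and $\partial=\gr_{w(\gamma)}D$ is
given by (\ref{form}). For instance, $\Delta^kD_\lambda$ is of type
$(kI,\lambda)$ when $\lambda$ is additive. The first restriction on $\lambda$
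will be used for blocks away from the diagonal.

\begin{lemma}\label{off}
Let $D$ be of type $(\gamma,\lambda)$. If a block satisfies
$\gamma_a=\gamma_d=0$ and $\lambda_a=\lambda_d=0$, then
$\lambda_b+\lambda_c=0$.
\end{lemma}

\begin{proof}
Put $m=w(\gamma)$. As $\lambda_a=\lambda_d=0$, we have $D(a)\in R_{m+w_a-1}$
and $D(d)\in R_{m+w_d-1}$. By (\ref{gap}), every product in the identity
\[
(q-q^{-1})\bigl(D(b)c+bD(c)\bigr)=[D(a),d]+[a,D(d)]
\]
therefore lies in $R_l$, where $l=m+w_b+w_c$. Applying $\gr_l$ gives
\[
(q-q^{-1})(\lambda_b+\lambda_c)\,T^\gamma T_bT_c=[y,T_d]+[T_a,y']
\]
for some $y,y'\in S$. Each monomial on the right involves $T_a$ or $T_d$,
whereas $T^\gamma T_bT_c$ involves neither.
\end{proof}

For diagonal blocks we need a fact about $2\times2$ quantum matrices. The
subalgebra $B$ generated by a block has basis $a^kb^sc^td^l$. We give it the
$\Z$-grading with $|a|=1$, $|b|=|c|=0$ and $|d|=-1$. This is the degree in the
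upper row minus the degree in the right column, so it is determined by the
bidegree.

\begin{lemma}\label{twobytwo}
If a derivation $\delta$ of $B$ preserves the $\Z$-grading, then
$\delta(da)\,bc=\delta(bc)\,da$.
\end{lemma}

\begin{proof}
Let $C$ be the component of degree $0$. The basis of $B$ shows that the
components of degrees $1$ and $-1$ are $aC$ and $Cd$. The elements $da,b,c$
commute, and the products $(da)^kb^sc^t$ form a basis of $C$, because their
leading terms are nonzero multiples of the $T_a^kT_b^sT_c^tT_d^k$. Hence $C$ is
the commutative polynomial ring $K[e,b,c]$, where $e=da-q^{-1}bc=ad-qbc$ is the
quantum determinant of the block. Write $\delta(a)=ah_1$ and $\delta(d)=h_2d$
with $h_1,h_2\in C$. Then $\delta(da)=h\,da$, where $h=h_1+h_2$. We show that
$\delta(bc)=h\,bc$ as well.

For $f\in C$ we have $fa=a\sigma(f)$, where $\sigma$ is the automorphism of $C$
that fixes $e$ and multiplies $b$ and $c$ by $q^{-1}$. Applying $\delta$ gives
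\[
a\bigl(\sigma\delta(f)+\sigma(f)h_1\bigr)
=a\bigl(h_1\sigma(f)+\delta\sigma(f)\bigr).
\]
Thus $\delta$ commutes with $\sigma$ on $C$, and so preserves its eigenspaces.
As $q$ is not a root of unity, these are the spaces $C_s$ of forms of degree
$s$ in $b,c$ with coefficients in $K[e]$. Now $\delta(da)=h\,da$ reads
\[
\delta(e)+q^{-1}\delta(bc)=h\,(e+q^{-1}bc),
\]
with $\delta(e)\in C_0$ and $\delta(bc)\in C_2$. The left side has degree at
most $2$ in $b,c$, so $h\in C_0$. Comparing components in $C_2$ gives
$\delta(bc)=h\,bc$.
\end{proof}

\begin{lemma}\label{diag}
Let $D$ be of type $(\gamma,\lambda)$. Suppose either that $n=2$, or that
$\gamma=kI$ with $k\geq0$. Then $\lambda_a+\lambda_d=\lambda_b+\lambda_c$ for
every diagonal block.
\end{lemma}

\begin{proof}
Let $B$ be generated by the block. It is enough to find a derivation $\delta$
of $B$ that preserves the $\Z$-grading and induces
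$T_p\mapsto\lambda_pzT_p$ on $\gr B\subseteq S$, where $z$ is a Laurent
monomial commuting with $T_a,T_b,T_c,T_d$. Indeed, the terms of top weight in
Lemma~\ref{twobytwo} then give
\[
(\lambda_a+\lambda_d)\,zT_dT_aT_bT_c=(\lambda_b+\lambda_c)\,zT_bT_cT_dT_a,
\]
and $T_dT_a$ commutes with $T_bT_c$.

If $n=2$, take $\delta=D$ and $z=T^\gamma$. The $\Z$-grading is preserved
because $\gamma_a=\gamma_d$, by Lemma~\ref{central}.

Now let $\gamma=kI$, and let the block occupy rows $i$ and $i+1$. The entries
of the matrix
\[
\mathrm{diag}\left(1,\dots,1,
\begin{pmatrix}a&b\\c&d\end{pmatrix},1,\dots,1\right)
\]
satisfy the defining relations of $R$, so they define a homomorphism
$\pi:R\to B$ that is the identity on $B$. Hence $\delta=\pi D|_B$ is a
derivation of $B$. Let $p$ be a position in the block. A monomial $Y^\eta$
occurring in $D(Y_p)$ has the bidegree of $kI+\varepsilon_p$, and it is killed
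by $\pi$ unless $\eta$ is supported on the union of the block and the diagonal.
In that case $\eta_{j,j}=k$ for $j\neq i,i+1$, and $\pi$ just deletes these
factors $Y_{j,j}^k$. The deleted factors are the same for all surviving
monomials, and the corresponding $T_{j,j}$ commute with $\gr B$. So $\delta$
has the bidegree of $a^kd^k$, has weight at most $k(w_a+w_d)$, and has the
required properties with $z=(T_aT_d)^k$.
\end{proof}

\begin{proposition}\label{key}
If $R$ has a derivation $D$ of type $(\gamma,\lambda)$ with $\lambda\neq0$,
then $\gamma=kI$ for some $k\geq0$, and $\lambda$ is additive.
\end{proposition}

\begin{proof}
$\bullet$ {\bf Step 1: $\gamma=kI$ with $k\geq0$.}

By Lemma~\ref{central}, it suffices to show that $\gamma\geq0$. Suppose that
$\gamma_p<0$. By (\ref{support}), $\lambda_p$ is the only nonzero entry of
$\lambda$, and $\gamma_p$ is the only negative entry of $\gamma$. As $\gamma$
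is constant along diagonals, $p$ is $(1,n)$ or $(n,1)$. The block containing
$p$ therefore has
\[
\lambda_a=\lambda_d=0,\qquad\lambda_b+\lambda_c\neq0.
\]
For $n=2$, this contradicts Lemma~\ref{diag}. For $n\geq3$, the common value of
$\gamma_a$ and $\gamma_d$ is $g_{n-2}=-g_{-2}$ if $p=(1,n)$, and
$g_{2-n}=-g_2$ if $p=(n,1)$. In each case the two entries $g_s$ in question
occur at positions other than $p$, so both are nonnegative. Hence
$\gamma_a=\gamma_d=0$, and Lemma~\ref{off} gives a contradiction.

\medskip
\noindent
$\bullet$ {\bf Step 2: $\lambda$ is additive.}

Solving successively for $u_1,v_1,v_2,u_2,v_3,\dots,u_n$, choose an additive
matrix $\nu=(u_i+v_\alpha)$ that agrees with $\lambda$ at
$(1,1),(1,2),(2,2),(2,3),\dots,(n,n)$. The derivation $D-\Delta^kD_\nu$ is of
type $(kI,\lambda')$, where $\lambda'=\lambda-\nu$. By Lemma~\ref{diag},
$\lambda'$ also vanishes at each $(i+1,i)$. Thus $\lambda'_{i,\alpha}=0$
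whenever $|i-\alpha|\leq1$.

A position with $|i-\alpha|\geq2$ is the corner $b$ or $c$ of a block whose
other three positions are closer to the diagonal, and in which $a$ and $d$ are
off the diagonal, so that $\gamma_a=\gamma_d=0$. Lemma~\ref{off} and induction
on $|i-\alpha|$ now give $\lambda'=0$.
\end{proof}

We can now prove the theorem of Launois and Lenagan, over an arbitrary field.

\begin{theorem}\label{main}
Let $R=\oqmn$, where $q$ is not a root of unity.
\begin{enumerate}
\item Each derivation of $R$ has the form
\[
\ad_x+\mu_1D_1+\dots+\mu_{2n-1}D_{2n-1},
\]
with $x\in R$ and $\mu_j\in Z(R)=K[\Delta]$. The inner derivation $\ad_x$ and
the coefficients $\mu_j$ are unique.
\item The classes of $D_1,\dots,D_{2n-1}$ form a basis of $\HH^1(R)$ over
$Z(R)$. In particular, this module is free of rank $2n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second statement follows from the first. For existence, we may assume that
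the derivation $D$ is homogeneous, of weight at most $m$, say. We use induction
on $m$, starting from the fact that $D=0$ if $m<-n^2$.

The degrees $\gamma$ occurring in $\gr_mD$ have weight $m$ and the bidegree of
$D$. By Lemma~\ref{inner} and (\ref{symbols}), each component of noncentral
degree $\gamma$ can be removed by subtracting a scalar multiple of
$\ad_{Y^\gamma}$ from $D$. By Lemma~\ref{central}, at most one component is
then left. If there is one, then $D$ is now of type $(\gamma,\lambda)$ with
$\lambda\neq0$. Proposition~\ref{key} shows that $\gamma=kI$ and that $\lambda$
is additive, so this component is removed by subtracting $\Delta^kD_\lambda$.
What remains is homogeneous of weight at most $m-1$, and the inductive
hypothesis applies.

For uniqueness, we must show that $\theta=\sum\mu_jD_j$ is not inner if some
$\mu_j\neq0$. Write $\theta=\sum_{l=0}^k\Delta^lD_{\lambda^{(l)}}$, with each
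$\lambda^{(l)}$ additive and $\lambda^{(k)}\neq0$. By (\ref{symbols}), $\theta$
is nonzero and its leading term has degree $kI$. An inner derivation of $S$ has
no component of this degree, because $T^{kI}$ is central. By
Corollary~\ref{centre}, $\theta$ is not inner.
\end{proof}

\section{On the Hochschild cohomology of $\oqgln$ and $\oqsln$}

For completeness, we derive the corresponding results for the two quantum
groups. The reductions are those of \cite[Section 3]{ll}, arranged so as to
cover every characteristic and every $n\geq2$.

\subsection{Derivations of $\oqgln$}

The algebra $\oqgln=R[\Delta^{-1}]$ has centre $K[\Delta^{\pm1}]$, and every
derivation of $R$ extends uniquely to it.

\begin{theorem}\label{gl}
Each derivation of $\oqgln$ is uniquely the sum of an inner derivation and a
combination $\sum\mu_jD_j$, with unique $\mu_j\in K[\Delta^{\pm1}]$. Thus
$\HH^1(\oqgln)$ is free of rank $2n-1$ over $K[\Delta^{\pm1}]$.
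\end{theorem}

\begin{proof}
If $D$ is a derivation, then $\Delta^kD$ maps $R$ into $R$ for large $k$. Apply
Theorem~\ref{main} and divide by $\Delta^k$. Likewise, multiplying a relation
$\ad_x+\sum\mu_jD_j=0$ by a large power of $\Delta$ gives a relation over $R$,
so all $\mu_j$ vanish.
\end{proof}

\subsection{Derivations of $\oqsln$}

Let $A=\oqsln=R/\langle\Delta-1\rangle$, and let $X_p$ be the image of $Y_p$.
For additive $\lambda$ we have $D_\lambda(\Delta)=\tr(\lambda)\Delta$. Hence,
if $\tr(\lambda)=0$, then $D_\lambda$ induces a derivation $D'_\lambda$ of $A$.
The additive matrices of trace zero form a space of dimension $2n-2$.

\begin{theorem}
Each derivation of $A$ is the sum of an inner derivation and $D'_\lambda$, for
a unique additive matrix $\lambda$ of trace zero. Thus $\HH^1(\oqsln)$ has
dimension $2n-2$ over $K$.
\end{theorem}

\begin{proof}
Following Levasseur and Stafford, \cite{ls}, identify $\oqgln$ with
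$A[t^{\pm1}]$ by means of $\Delta=t$, $Y_{1,\alpha}=tX_{1,\alpha}$, and
$Y_{i,\alpha}=X_{i,\alpha}$ for $i>1$. These formulae define mutually inverse
homomorphisms, because scaling a row by a central element preserves
(\ref{rel}) and scales the quantum determinant by that element. If
$\tr(\lambda)=0$, then $D_\lambda$ becomes the $K[t^{\pm1}]$-linear extension
of $D'_\lambda$.

Let $D'$ be a derivation of $A$, and let $D$ be its $K[t^{\pm1}]$-linear
extension. By Theorem~\ref{gl}, $D=\ad_x+\sum_kt^kD_{\lambda^{(k)}}$. Since
$D(t)=0$, every $\lambda^{(k)}$ has trace zero. Setting $t=1$ gives the
required expression for $D'$, with $\lambda=\sum_k\lambda^{(k)}$. Finally, if
$D'_\lambda$ is inner, then so is its extension $D_\lambda$, and $\lambda=0$ by
Theorem~\ref{gl}.
\end{proof}

\end{document}
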